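\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}

\title{Distributed Sparsest Cut via a Vertex-Centered Cheeger Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem stated by Maus
\textcircled{r} de Vos: on a weighted graph of conductance $\phi$, a value
$\tilde\phi$ with $\phi\le\tilde\phi\le\sqrt{2.01\phi}$ can be computed at every
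vertex in $O(\log^2 n/\phi)$ rounds of the \CONGEST{} model.

Our algorithm approximates no eigenvalue. It tests a version of Cheeger's
Inequality in which distances are measured from a vertex instead of from the
mean. This saves a factor $2$ that the theorem requires: the original
eigenvalue estimate only yields $\sqrt{4.01\phi}$.
\end{abstract}

\section{Introduction}
The conductance of a network measures its worst bottleneck, and it controls how
quickly random walks mix and information spreads. We ask how fast a network can
estimate its own conductance. We work in the \CONGEST{} model: the $n$ vertices
operate in synchronous rounds, an edge carries $O(\log n)$ bits per round, and
local computation is free.

Let $G=(V,E,w)$ be a connected, undirected graph. As usual in this model, the
weights are positive integers bounded by $n^{O(1)}$.\footnote{Such a bound is
implicit in \cite{MV25}, whose diameter estimate depends on it. A path with
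weights $1,2,4,\dots$ has constant conductance and diameter $n-1$.}
Let $\Vol(S)$ be the sum of the weighted degrees $\deg(u)$ over $u\in S$, and
put $W:=\Vol(V)$. The \emph{sparsest cut value}, or \emph{conductance}, of $G$ is
\[
  \phi:=\min_{0<\Vol(S)\le W/2}\frac{w(E(S,V\setminus S))}{\Vol(S)}\in[2/W,\,1].
\]

\subsection{Our Contribution on Sparsest Cut Approximation}
We prove Theorem~1 of Maus \textcircled{r} de Vos~\cite{MV25}, with the
constant and the round complexity stated there.

\begin{theorem}\label{thm:main}
There is a randomized \CONGEST{} algorithm that stops after $O(\log^2 n/\phi)$
rounds on every undirected, weighted graph of conductance $\phi$. All vertices
output the same value $\tilde\phi$, and with high probability
$\phi\le\tilde\phi\le\sqrt{2.01\phi}$.
\end{theorem}

The algorithm is not told $\phi$. The round bound and the inequality
$\phi\le\tilde\phi$ hold in every execution. We have not optimized the hidden
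constants, which are large.

\paragraph{Comparison to the Original Proof.}
The algorithm of \cite{MV25} computes an upper estimate $\tilde\lambda_2$ of the
second eigenvalue $\lambda_2$ of the normalized Laplacian, and outputs
$(2\tilde\lambda_2)^{1/2}$. Its analysis uses Cheeger's Inequality
$\lambda_2/2\le\phi\le\sqrt{2\lambda_2}$ as a black box. It also needs
anti-concentration of the start vector, convergence of Rayleigh quotients,
their stability in floating-point arithmetic, a bound on the drift between
periodic re-orthogonalizations, and probability amplification. We replace these
by one geometric inequality, one potential argument and one fixed-point
subroutine, each proved in full.

Our algorithm has two features that the original lacks: it reweights vertices,
and it uses Chebyshev polynomials. They address two gaps in \cite{MV25}.
\begin{enumerate}
\item The last step of that proof uses $\lambda_2\le\phi$, whereas only
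$\lambda_2\le2\phi$ is true. The $d$-dimensional hypercube has $\phi=1/d$ and
$\lambda_2=2/d$, so there the output is at least $\sqrt{4\phi}$. With the correct
inequality, the calculation gives $\sqrt{4.01\phi}$.
\item The unknown $\phi$ is to be found by exponential search, but no stopping
rule is given. Continuing until the additive error drops below the eigenvalue
takes order $\log^2 n/\lambda_2$ rounds, and $\lambda_2$ can be $\Theta(\phi^2)$.
\end{enumerate}

\subsection{Related Work}
\paragraph{Distributed Sparsest Cut.}
Das Sarma, Molla, and Pandurangan~\cite{DMP15} and Kuhn and Molla~\cite{KM15}
use random walks, and their running times depend on the balance of the cut.
Chen, Meierhans, Probst Gutenberg, and Saranurak~\cite{CMPS25} use flows. These
algorithms lose logarithmic factors in the approximation, but unlike ours they
also return a cut. We know of no other proof of Theorem~\ref{thm:main}.

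\paragraph{Matrix Multiplicative Weights.}
Closest in technique is the sequential balanced separator algorithm of Orecchia,
Sachdeva, and Vishnoi~\cite{OSV12}, which builds on Arora and Kale~\cite{AK07}.
From it we take the plan of modifying the Laplacian by stars for $O(\log n)$
iterations, tracking a trace, and evaluating the matrix function by a polynomial
of square-root degree. Carmon, Duchi, Sidford, and Tian~\cite{CDST19} showed that
matrix multiplicative weights can work with a single random vector per iteration.

\paragraph{Analytic Tools.}
The radial rescaling in Lemma~\ref{lm:cheeger} is a shifted form of the Mazur
map, used in Matou\v{s}ek's extrapolation argument~\cite{Mat97} and its
vector-valued versions, see~\cite{LS21}. We are not aware of an earlier statement
of that lemma with its constant. The expansion of $t^k$ in
Lemma~\ref{lm:power} is a variant of the one in \cite{NR76,Car85}, and the
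stability of the Chebyshev recurrence goes back to Clenshaw~\cite{Cle55}.

\subsection{Technical Overview}
\paragraph{Centering at a Vertex.}
Suppose $S$ holds a fraction $s\le1/2$ of the volume. The indicator of $S$ has
variance $s(1-s)$, while conductance divides by $s$. This is the source of the
factor $2$ in $\lambda_2\le2\phi$. However, the mean squared distance of the
indicator from its value at \emph{any vertex} is at least $s$. We show that the
hard direction of Cheeger's Inequality essentially keeps its constant under this
change, even for vector-valued maps, provided that we center at a good vertex.
Good centers always make up a constant fraction of the volume.

\paragraph{The Test.}
To test whether $\phi\ge\alpha$, we embed the graph by the power method and look
for good centers. If there are too few, we know that $\phi<\alpha$. Otherwise we
raise their diagonal entries in the matrix and repeat. The expected trace of a
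high power of the matrix then grows slowly. A cut of conductance slightly below
$\alpha^2/2$ would force it to grow quickly, whichever centers we chose.

\subsection{Outline}
Section~\ref{sec:power} fixes notation and provides two facts about matrix
powers. Section~\ref{sec:cut} proves the vertex-centered inequality, analyzes
the test, and derives Theorem~\ref{thm:main}. A standard trace computation is
in Appendix~\ref{app:trace}.

\section{Approximating Matrix Powers}\label{sec:power}

\subsection{The Graph Laplacian Matrix}
Let $\pi(u):=\deg(u)/W$. We write $\avg_u$ for the mean over $u\sim\pi$, and
$\avg_{uv}$ for the mean over ordered pairs of neighbors drawn with probability
$w(uv)/W$. Each endpoint of such a pair has distribution $\pi$. For a map
$x\colon V\to\R^m$ and a vertex $z$, define
\[
  \cE(x):=\tfrac12\avg_{uv}|x_u-x_v|^2,\qquad Q_z(x):=\avg_u|x_u-x_z|^2,
\]
where $|\cdot|$ is the Euclidean norm.

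We give $\R^V$ the inner product $\langle f,g\rangle:=\avg_u f_ug_u$. The norms
$\|\cdot\|$, self-adjointness and the semidefinite order $\preceq$ refer to this
inner product. The Laplacian
$(Lf)_u:=f_u-\sum_v w(uv)f_v/\deg(u)$ is self-adjoint, with
$0\preceq L\preceq2I$ and $\langle f,Lf\rangle=\cE(f)$. The map
$\Pi f:=f-(\avg_uf_u)\one$ is the orthogonal projection onto the vectors of mean
zero.

A self-adjoint matrix is \emph{local} if each vertex knows its own row, and that
row is supported on the vertex and its neighbors. Let $D$ be the diameter of
$G$. A BFS tree can be built in $O(D)$ rounds, and by pipelining along it, all
vertices can learn $d$ global sums of $O(\log n)$-bit numbers in $O(D+d)$
rounds~\cite{Pel90,Pel00}. We therefore assume that $n$, $W$ and the depth of the
tree are known.

\subsection{Power Method}
We need powers of $\Pi N\Pi$ for a local matrix $N$. Subtracting the mean after
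each multiplication would cost $D$ rounds every time, so we postpone all
subtractions to the end.

\begin{lemma}\label{lm:power}
Let $N$ be local with $\|N\|\le1$, and let $C:=\Pi N\Pi$. Let the integer $k$ and
the numbers $R$ and $1/\xi$ lie between $1$ and $n^{O(1)}$. Given its entry of a
vector $g$ with $\|g\|\le R$, each vertex can compute its entry of a vector
within distance $2\xi$ of $C^kg$ in $O(D+\sqrt{k\log n})$ rounds.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, define the Chebyshev polynomial $U_j$ by
$U_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$. Then $U_{-1}=0$, $U_0=1$,
$U_j(t)=2tU_{j-1}(t)-U_{j-2}(t)$, $U_{-j}=-U_{j-2}$, and $|U_j|\le|j+1|$ on
$[-1,1]$. Hence, for a matrix $A$ and vectors with $y_{-1}=y_{-2}=0$,
\begin{equation}\label{eq:rec}
  y_j=2Ay_{j-1}-y_{j-2}+e_j\ \ (j\ge0)
  \quad\Longrightarrow\quad
  y_j=\sum_{i=0}^jU_{j-i}(A)e_i .
\end{equation}
If $X$ is a sum of $k$ independent random signs, then
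$\E\sin((X+1)\theta)=\sin\theta\cos^k\theta$, so $C^kg=\E\,U_X(C)\Pi g$. By
Hoeffding's bound $\Pr[|X|>d]\le2e^{-d^2/(2k)}$, dropping the terms with $|X|>d$
costs at most $\xi$ for some $d=O(\sqrt{k\log n})$. It remains to compute
$U_j(C)\Pi g$ within distance $\xi$ for $0\le j\le d$.

\textbf{Algorithm.}
Use the recurrence to compute $a_j\approx U_j(N)g$ and $b_j\approx U_j(N)\one$
for $j\le d$, rounding the entries in each step to multiples of a power of two
$\eta=n^{-O(1)}$. By \eqref{eq:rec}, all entries have $O(\log n)$ bits. Next, let
all vertices learn the exact means of these $2d+2$ vectors. This takes $O(D+d)$
rounds in total. Since $b_0=\one$, each vertex can now solve successively for
the scalars $c_0,\dots,c_d$ that give each of the vectors
\[
  y_j:=a_j-\sum_{i=0}^jc_ib_{j-i}
\]
mean zero, and evaluate its own entry of $y_j$.

\textbf{Bit Precision.}
Put $g_0:=g$ and $g_j:=0$ for $j>0$. By linearity,
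\[
  y_j=2Ny_{j-1}-y_{j-2}+g_j-c_j\one+e_j,
  \qquad \|e_j\|\le\eta\Big(1+\sum_{i<j}|c_i|\Big).
\]
Suppose that $\|e_i\|\le\xi/(d+1)^2$ for all $i\le j$. Applying $\Pi$ to this
recurrence and using \eqref{eq:rec} with $A=C$ gives
$\|y_i-U_i(C)\Pi g\|\le\xi$ for $i\le j$. Taking means instead gives
$|c_i|\le2\|y_{i-1}\|+R+1\le K:=(2d+4)R$ for $i\le j$. So if
$\eta(1+dK)\le\xi/(d+1)^2$, the supposition holds for all $j\le d$ by induction.
\end{proof}

We also use the following standard estimate, proved in Appendix~\ref{app:trace}.

\begin{lemma}\label{lm:trace}
For self-adjoint $C\succeq I/2$ and $B\succeq0$, and an integer $p\ge2$,
\[
  p\tr(C^{p-1}B)\le\tr(C+B)^p-\tr C^p\le e^{2p\|B\|}\,p\tr(C^{p-1}B).
\]
\end{lemma}

\section{Approximating the Sparsest Cut}\label{sec:cut}
Throughout this section, $\delta:=1/2000$.

\paragraph{Sparsest Cut and Diameter.}
We recall the usual ball growing argument. While a ball has volume at most
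$W/2$, increasing its radius by one multiplies its volume by at least
$1+\phi\ge2^\phi$. So every ball of radius $\lfloor(\log_2W)/\phi\rfloor$ has
volume more than $W/2$. Any two such balls meet, and therefore
\begin{equation}\label{eq:diam}
  D\le2(\log_2W)/\phi .
\end{equation}

\subsection{A Vertex-Centered Cheeger Inequality}

\begin{lemma}\label{lm:cheeger}
For every $x\colon V\to\R^m$, the vertices $z$ with
$\frac12(1-\delta)^2\phi^2\,Q_z(x)\le\cE(x)$ have $\pi$-measure at least $\delta$.
\end{lemma}

\begin{proof}
If $0$ is a $\pi$-median of $f\in\R^V$, then for $t>0$ the sets $\{f>t\}$ and
$\{f<-t\}$ have measure at most $1/2$. Applying the definition of $\phi$ to them
and integrating over $t$ gives
\begin{equation}\label{eq:coarea}
  \phi\avg_u|f_u|\le\tfrac12\avg_{uv}|f_u-f_v| .
\end{equation}

Let $\omega\in\R^m$ be a centered spherical Gaussian, scaled so that
$\E|\omega\cdot y|=|y|$ for all $y$. Let $F_u$ be $\omega\cdot x_u$ minus the
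smallest $\pi$-median of $v\mapsto\omega\cdot x_v$, and put $\rho_u:=\E|F_u|$.
Then
\[
  |\rho_u-\rho_v|\le\E|F_u-F_v|=|x_u-x_v|\le\rho_u+\rho_v .
\]
Let $r$ be minimal with $\pi\{z:\rho_z\le r\}\ge\delta$, and set
\[
  a_u:=\max\{\rho_u,r\},\qquad b_u:=a_u+r,\qquad q_u:=b_u^2/a_u
  \quad(\text{with }0/0:=0).
\]
If $\rho_z\le r$, then $|x_u-x_z|\le b_u$ for all $u$. So it suffices to show
$(1-\delta)^2\phi^2\avg_ub_u^2\le2\cE(x)$.

For $t\ge r$, the function $(t+r)^2/t$ is nondecreasing and at most $2(t+r)$.
Take $u,v$ with $\rho_u\ge\rho_v$, and let $\ell:=|x_u-x_v|$. Then $q_v\le q_u$,
$q_v\le b_u+b_v$ and $0\le a_u-a_v\le\ell$, so
\begin{align*}
  \E|q_uF_u-q_vF_v|&\le q_v\ell+(q_u-q_v)a_u\\
  &=q_v\big(\ell-(a_u-a_v)\big)+(b_u+b_v)(a_u-a_v)\le(b_u+b_v)\,\ell .
\end{align*}
For every $\omega$, the vector $(q_uF_u)_u$ has $0$ as a median. We apply
\eqref{eq:coarea} to it, take expectations, and use Cauchy--Schwarz:
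\[
  \phi\avg_uq_u\rho_u\le\avg_{uv}b_u|x_u-x_v|
  \le\sqrt{2\cE(x)\avg_ub_u^2}.
\]
Finally, $q_u\rho_u=b_u^2$ unless $\rho_u<r$. The exceptional vertices have
measure less than $\delta$, and $b$ attains its minimum on them. Hence
$\avg_uq_u\rho_u\ge(1-\delta)\avg_ub_u^2$, which completes the proof.
\end{proof}

\subsection{Testing a Candidate Value}
Let $\alpha\in[1/W,1]$, and let $\kappa\ge1$ be any constant. We use the
constants $\gamma:=\delta^2/4$ and $m:=32/\delta^4$, and the parameters
\[
  \eps:=\tfrac12(1-\delta)^2\alpha^2,\quad
  T:=\Big\lceil\frac{(\kappa+1)\ln n}{\gamma\delta}\Big\rceil,\quad
  k:=\lceil T/\eps\rceil,\quad p:=2k+1,\quad \beta:=\gamma/p .
\]

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$\Test(\alpha)$. Start with $N:=I$ and repeat $T$ times:
\begin{enumerate}
\item Set $N\gets N-(\beta/\eps)L$, and let $C:=\Pi N\Pi$.
\item Each vertex $u$ draws $g_u\in\{\pm(m\pi(u))^{-1/2}\}^m$ uniformly and
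independently. Compute an approximation $\tilde x$ of $x:=C^kg$, where $C^k$ acts
on each of the $m$ coordinates.
\item Let $Z:=\{z:Q_z(\tilde x)\le\cE(\tilde x)/\eps\}$. If $\pi(Z)<\delta$, stop
and \emph{reject}.
\item Set $N\gets N+(1-\delta)\beta M$, where $M$ is diagonal with
$M_{uu}:=1+\one_Z(u)/\pi(Z)$.
\end{enumerate}
If no iteration rejects, \emph{accept}.
\end{minipage}}
\end{center}

\paragraph{Implementation.}
We have $T\beta/\eps\le\gamma/2$ and $0\preceq M\preceq(2/\delta)I$. So at all
times $N$ is local and
\[
  I/2\preceq N\preceq\Lambda I,\qquad\text{where }\Lambda:=1+2T\beta/\delta
  \text{ and }\Lambda^k\le e^{T\gamma/\delta}=n^{O(1)} .
\]
Thus the entries of $x$ are polynomially bounded, as are $1/\eps$ and
$1/\pi(u)$. We apply Lemma~\ref{lm:power} to $N/\Lambda$, multiply by
$\Lambda^k$, and round. For small enough $\xi=n^{-O(1)}$, this gives $\tilde x$
with $O(\log n)$-bit entries such that all $Q_z(\tilde x)$ and
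$\cE(\tilde x)/\eps$ are within $\delta/2$ of their values at $x$. In particular,
\begin{equation}\label{eq:good}
  Q_z(x)\le\cE(x)/\eps+\delta\qquad\text{for all }z\in Z .
\end{equation}
Step~3 is carried out exactly, by aggregating $\avg_u\tilde x_u$,
$\avg_u|\tilde x_u|^2$, $\cE(\tilde x)$, and then $\pi(Z)$. As $T=O(\log n)$ and
$k=O(\log n/\alpha^2)$, the test takes $O(D\log n+\log^2n/\alpha)$ rounds.

\begin{lemma}\label{lm:test}
If $\phi\ge\alpha$, then $\Test(\alpha)$ always accepts. If
$\phi\le(1-5\delta)\eps$, then it accepts with probability at most $n^{-\kappa}$.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lm:cheeger} applied to $\tilde x$. For the second,
let $\Phi_i:=\tr(\Pi N\Pi)^p$ after $i$ iterations, with $\Phi_i:=0$ once the test
has rejected. Note that $\Phi_0=n-1$. The matrix $M$ is chosen so that every map
$y$ of mean zero satisfies
\begin{equation}\label{eq:star}
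  \avg_uM_{uu}|y_u|^2=\sum_{z\in Z}\frac{\pi(z)}{\pi(Z)}\,Q_z(y),
\end{equation}
since $Q_z(y)=\avg_u|y_u|^2+|y_z|^2$.

\textbf{The Potential Grows Slowly.}
Condition on a history that reaches iteration $i$. This fixes $C$. Put
$Y:=C^{2k}$ and $\sigma_u:=\E|x_u|^2$. Each coordinate $g'\in\R^V$ of $g$ has
$\E\langle g',Ag'\rangle=\tr(A)/m$ for every matrix $A$. Therefore
$\E\,\cE(x)=\tr(YL)$, and $\avg_uA_{uu}\sigma_u=\tr(YA)$ for all diagonal $A$.

The $m$ coordinates of $x_u$ are independent copies of a weighted sum $X$ of
random signs, and such a sum has $\E X^4\le3(\E X^2)^2$. So $|x_u|^2$ has
variance at most $2\sigma_u^2/m$, and the sampling error
$\Delta:=\avg_u\big||x_u|^2-\sigma_u\big|$ satisfies
$\E\Delta\le\sqrt{2/m}\,\tr Y=(\delta^2/4)\tr Y$.

We apply Lemma~\ref{lm:trace} twice, on the space of vectors of mean zero. Its
lower bound with $B=(\beta/\eps)L$ gives
\begin{equation}\label{eq:before}
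  \Phi_{i-1}\ge\tr C^p+(\gamma/\eps)\tr(YL)\ge\tfrac12\tr Y .
\end{equation}
If the iteration does not reject, we use its upper bound with
$B=(1-\delta)\beta\,\Pi M\Pi$. Here $2p\|B\|\le4\gamma/\delta=\delta$ and
$(1-\delta)e^\delta\le1$. Together with \eqref{eq:good} and \eqref{eq:star},
this gives
\[
  \Phi_i\le\tr C^p+\gamma\avg_uM_{uu}\sigma_u
  \le\tr C^p+\gamma\big(\cE(x)/\eps+\delta+2\Delta/\delta\big).
\]
The last expression is nonnegative, so it also bounds $\Phi_i$ if the iteration
rejects. Taking expectations and using \eqref{eq:before}, we get
$\E\Phi_i\le\Phi_{i-1}+\gamma\delta(1+\Phi_{i-1})$. Hence, unconditionally,
\[
  \E[1+\Phi_T]\le n(1+\gamma\delta)^T\le ne^{\gamma\delta T}.
\]

\textbf{A Sparse Cut Forces Fast Growth.}
Let $S$ attain $\phi$, let $s:=\pi(S)\le1/2$, and put $f:=\one_S-s\one$. Then $f$
has mean zero, $\|f\|^2\le s$, $\cE(f)=\phi s$, and $Q_z(f)\ge s$ for every $z$.
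If the test accepts, then by \eqref{eq:star} the final matrix $N$ satisfies
\[
  \langle f,Nf\rangle\ge\|f\|^2+T\beta s\,(1-\delta-\phi/\eps)
  \ge(1+4\delta T\beta)\|f\|^2 .
\]
Since $4\delta T\beta\le1$, this implies
$\Phi_T\ge(1+4\delta T\beta)^p\ge e^{2\gamma\delta T}$. By Markov's inequality,
that has probability at most $ne^{-\gamma\delta T}\le n^{-\kappa}$.
\end{proof}

\subsection{\texorpdfstring{\CONGEST{}}{CONGEST} Upper Bound for the Sparsest Cut}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be the depth of the BFS tree, so that $h\le D\le2h$. Put
\[
  \alpha_j:=(1-\delta)^j\min\{1,\,2(\log_2W)/h\}.
\]
Run $\Test(\alpha_j)$ for $j=1,2,\dots$ until it first accepts, say at $j=J$, and
output $\tilde\phi:=\alpha_{J-1}$.

\textbf{Approximation.}
We have $\alpha_0\ge\phi$ by \eqref{eq:diam}, and every rejected value exceeds
$\phi$ by Lemma~\ref{lm:test}. So the search stops with $\tilde\phi\ge\phi$ after
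$O(\log n)$ tests, and all tested values are at least $(1-\delta)\phi\ge1/W$. By
Lemma~\ref{lm:test} and a union bound, with probability
$1-O(n^{-\kappa}\log n)$ the accepted value satisfies
\[
  \phi>\tfrac12(1-5\delta)(1-\delta)^2\alpha_J^2
  \ge\tfrac12(1-9\delta)\,\tilde\phi^2\ge\tilde\phi^2/2.01 .
\]

\textbf{Running Time.}
By the choice of $\alpha_0$, we have $D=O(\log n/\alpha_j)$ for all $j$. So test
$j$ takes $O(\log^2n/\alpha_j)$ rounds. These costs form a geometric series with
sum $O(\log^2n/\alpha_J)=O(\log^2n/\phi)$.
\end{proof}

\begin{thebibliography}{CMPS25}
\small
\bibitem[AK07]{AK07} S.~Arora and S.~Kale. A combinatorial, primal-dual approach
to semidefinite programs. \emph{STOC} 2007.

\bibitem[Car85]{Car85} T.~K. Carne. A transmutation formula for Markov chains.
\emph{Bull. Sci. Math.} 109, 1985.

\bibitem[CDST19]{CDST19} Y.~Carmon, J.~C. Duchi, A.~Sidford, and K.~Tian. A
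rank-1 sketch for matrix multiplicative weights. \emph{COLT} 2019.
arXiv:1903.02675.

\bibitem[Cle55]{Cle55} C.~W. Clenshaw. A note on the summation of Chebyshev
series. \emph{Math. Tables Aids Comput.} 9, 1955.

\bibitem[CMPS25]{CMPS25} D.~Chen, S.~Meierhans, M.~Probst Gutenberg, and
T.~Saranurak. Parallel and distributed expander decomposition: simple, fast, and
near-optimal. \emph{SODA} 2025.

\bibitem[DMP15]{DMP15} A.~Das Sarma, A.~R. Molla, and G.~Pandurangan. Distributed
computation of sparse cuts via random walks. \emph{ICDCN} 2015. arXiv:1310.5407.

\bibitem[KM15]{KM15} F.~Kuhn and A.~R. Molla. Distributed sparse cut
approximation. \emph{OPODIS} 2015.

\bibitem[LS21]{LS21} T.~de Laat and M.~de la Salle. Banach space actions and
$L^2$-spectral gap. \emph{Anal. PDE} 14, 2021. arXiv:1705.03296.

\bibitem[Mat97]{Mat97} J.~Matou\v{s}ek. On embedding expanders into $\ell_p$
spaces. \emph{Israel J. Math.} 102, 1997.

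\bibitem[MV25]{MV25} Y.~Maus \textcircled{r} T.~de Vos. Distributed sparsest cut
via eigenvalue estimation. arXiv:2508.19898. Brief announcement in \emph{DISC}
2025.

\bibitem[NR76]{NR76} D.~J. Newman and T.~J. Rivlin. Approximation of monomials by
lower degree polynomials. \emph{Aequationes Math.} 14, 1976.

\bibitem[OSV12]{OSV12} L.~Orecchia, S.~Sachdeva, and N.~K. Vishnoi. Approximating
the exponential, the Lanczos method and an $\tilde O(m)$-time spectral algorithm
for balanced separator. \emph{STOC} 2012. arXiv:1111.1491.

\bibitem[Pel90]{Pel90} D.~Peleg. Time-optimal leader election in general
networks. \emph{J. Parallel Distrib. Comput.} 8, 1990.

\bibitem[Pel00]{Pel00} D.~Peleg. \emph{Distributed Computing: A
Locality-Sensitive Approach}. SIAM, 2000.
\end{thebibliography}

\appendix
\section{The Trace Estimate (Proof of Lemma~\ref{lm:trace})}\label{app:trace}
For $t\in[0,1]$, let $A:=C+tB$ and $F(t):=\tr A^p$, so that
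$F'(t)=p\tr(A^{p-1}B)\ge0$. In an orthonormal eigenbasis of $A$, with eigenvalues
$\mu_r\ge1/2$,
\[
  0\le F''(t)=p\sum_{r,s}B_{rs}^2\sum_{j=0}^{p-2}\mu_r^j\mu_s^{p-2-j}
  \le p(p-1)\tr(A^{p-2}B^2)\le2p\|B\|\,F'(t).
\]
The middle inequality pairs $j$ with $p-2-j$ and uses
$a^jb^l+a^lb^j\le a^{j+l}+b^{j+l}$ for $a,b>0$. The last one uses
$B^2\preceq\|B\|B$ and $A^{p-2}\preceq2A^{p-1}$. Hence
$F'(0)\le F'(t)\le e^{2p\|B\|}F'(0)$, and integrating over $[0,1]$ proves the
lemma. \qed

\end{document}
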